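\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{s}}

\begin{document}

\title{Scattering of any number of photons from two distant qubits:\\ Exact solution by free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the scattering of $N$ photons from two qubits in a waveguide for every $N$ and for arbitrary separation, detunings, and couplings. Previous analytic solutions with retardation stop at $N=2$. We show that the excitations on and between the qubits are exactly free fermions on a leaky ring. The $N$-photon scattering matrix in the time domain is then a single $N\times N$ determinant with elementary entries. In momentum space it is a sum over resonances with fully factorized coefficients. We obtain all $N$-excitation resonances and find that the slowest decay rate of $N$ photons trapped between remote resonant qubits is proportional to $N(N^2-1)$. The solution also covers a qubit in front of a mirror and a giant atom with two equal legs.
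\end{abstract}

\maketitle

{\it Introduction.---} Qubits connected by a waveguide are the building blocks of quantum networks \cite{kimble}. They exchange photons over long distances \cite{vanloo}, and in acoustic devices the travel time can exceed the radiative lifetime \cite{andersson}. Scattering then involves both the saturation of the qubits and the memory of the field.

Without this memory, multiphoton scattering is well understood. Exact solutions exist for local scatterers \cite{shenfan,PG} and for unidirectional waveguides \cite{RY}, where no photon returns to a qubit that it has passed.

With retardation, the problem of two photons and two qubits was treated numerically by Zheng and Baranger \cite{ZB} and solved analytically by Laakso and Pletyukhov \cite{LP}, who anticipated that the $N$-photon problem might also be solvable. Two-excitation results have since been obtained for more qubits, mirrors, giant atoms, and finite bands \cite{FB,SCC,guimond,guo,lanuza}. Piasotski and Pletyukhov \cite{PP} derived exact integral equations for three photons, and a hierarchy of such equations for $N$ photons and one emitter. Larger photon numbers are accessible numerically \cite{numerics}, and the nondecaying multi-excitation states of Bragg chains have recently been classified \cite{giovine}. To our knowledge, however, neither the scattering matrix nor the resonance spectrum of a qubit system with delayed feedback has been found analytically for any $N\ge3$.

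In this Letter we find both, for all $N$, in the model of Ref.~\cite{LP}. A photon can stay between the qubits only if it is absorbed and reemitted at every turn. Since a qubit holds at most one excitation, trapped excitations never overtake one another. The mapping of impenetrable bosons to fermions \cite{girardeau,LSM} therefore applies. Fermionization is known as an asymptotic property of strongly nonlinear fibers \cite{chang} and of subradiant states in long Markovian arrays \cite{asenjo,ZM}. Here it is exact for all parameters.

Our main result is the determinant formula \eqref{det}. Its momentum-space counterpart is Eq.~\eqref{T}. Neither leaves an integral equation to be solved.

{\it Model.---} We set $\hbar=v_g=1$ and give each propagation direction $\alpha=1,2$ its own coordinate $x$, increasing along the motion. Channel $\alpha$ meets qubit $\alpha$ at $x=0$ and qubit $\bar\alpha=3-\alpha$ at $x=R>0$. In the rotating wave approximation,
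\begin{align}
H={}&\sum_\alpha\int dx\,a_\alpha^\dagger(x)(-i\partial_x)a_\alpha(x)\nonumber\\
&+\sum_{j=1,2}\left(\Omega_j\sigma_j^+\sigma_j^-+\sigma_j^+B_j+B_j^\dagger\sigma_j^-\right),
\label{H}
\end{align}
where $B_j=g_j[a_j(0)+e^{i\varphi}a_{\bar j}(R)]$, $g_j=\sqrt{2\Gamma_j}>0$, and $\varphi$ is the propagation phase of the carrier. Up to the labels and phases of the modes, this is the Hamiltonian of Ref.~\cite{LP}. We write $\tO_j=\Omega_j-2i\Gamma_j$.

{\it Scattering formalism.---} We call the two qubits together with the two lines $0<x<R$ the {\it interior} (for a related cavity picture see Ref.~\cite{cilluffo}). A configuration $X$ is a set of occupied points. These are excited qubits, $q_j$, and photons at position $x$ of line $\alpha$, $x_\alpha$. Amplitudes in which a qubit occurs twice are zero by definition.

Let $U(t)$ be the evolution of the interior when no photon enters or leaves. Its wave function obeys \cite{supple}
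\begin{align}
&\Big(\partial_t+\sum_{x_\alpha\in X}\partial_x+i\sum_{q_j\in X}\tO_j\Big)\psi(X)\nonumber\\
&\qquad\qquad=-ie^{i\varphi}\sum_{q_j\in X}g_j\,\psi(X|q_j\to R_{\bar j}),\label{eom}\\
&\psi(X,0_j)=-ig_j\,\psi(X,q_j),\label{bc}
\end{align}
where the arrow replaces one point by another. Equation \eqref{eom} describes propagation and absorption, and Eq.~\eqref{bc} describes emission.

We label an incoming photon by $(\alpha,s)$ and an outgoing one by $(\alpha',t)$, where $s$ and $t$ are the times at which their free trajectories cross $x=0$. The former enters the interior at time $s$, and the latter leaves it at time $t+R$. These events act on the interior as
\be
\begin{split}
J_\alpha^+&=a_\alpha^\dagger(0^+)-ig_\alpha\sigma_\alpha^+,\\
J_\alpha^-&=a_\alpha(R^-)-ig_{\bar\alpha}e^{-i\varphi}\sigma_{\bar\alpha}^- .
\end{split}
\label{J}
\ee
The kernel $S_N=\langle0|\prod_a a^{\rm out}_{\alpha_a'}(t_a)\prod_b a^{{\rm in}\dagger}_{\alpha_b}(s_b)|0\rangle$ is the chronological product
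\be
S_N=\langle0|J_{(2N)}U(\tau_{2N}-\tau_{2N-1})\cdots U(\tau_2-\tau_1)J_{(1)}|0\rangle
\label{chron}
\ee
over the $2N$ events at times $\tau_1<\dots<\tau_{2N}$ \cite{supple}. This is the reduction familiar from local scatterers \cite{XF,SCC}, applied to the whole interior. If a photon can be captured in a bound state, $S_N$ is the amplitude for all $N$ photons to leave.

{\it Exact solution.---} The interior is a ring. We list its points against the direction of flow,
\be
q_1,\quad R_2\ldots0_2,\quad q_2,\quad R_1\ldots0_1 .
\label{order}
\ee
Consider one particle on this ring, with signs $\iota_\alpha$ and $o_\alpha$ inserted at the entrance and the exit of line $\alpha$:
\be
\begin{split}
(\partial_t+\partial_x)\phi(x_\alpha)&=0,\\
(\partial_t+i\tO_j)\phi(q_j)&=-ig_je^{i\varphi}o_{\bar j}\,\phi(R_{\bar j}),\\
\phi(0_j)&=-ig_j\iota_j\,\phi(q_j).
\end{split}
\label{one}
\ee
Let $u_\eta(t)$ be its evolution for $\iota_1=\eta$ and all other signs positive. We claim that with $N$ excitations
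\be
U(t)=\wedge^N u_\eta(t),\qquad\eta=(-1)^{N-1}.
\label{ff}
\ee
That is, any $N$ solutions $\phi_a$ give a solution $\psi(X)=\det[\phi_a(p_b)]$, where $p_1,\dots,p_N$ are the points of $X$ in the order \eqref{order}.

The proof is a substitution. The points $q_j$ and $R_{\bar j}$ are neighbors in \eqref{order}, so replacing one by the other preserves the order of the columns. Differentiating column by column then gives Eq.~\eqref{eom}. In $\psi(X,0_j)$, the column of $0_j$ equals $-ig_j\iota_j$ times the column of $q_j$. If $q_j\in X$, the determinant vanishes, as Eq.~\eqref{bc} demands. Otherwise, for $j=2$ the new column is already in its place. For $j=1$ it must be moved from the last place to the first, and the resulting sign $(-1)^{N-1}$ cancels $\eta$. No condition arises where two photons coincide, because the flow is tangent to these surfaces. Slater determinants span the state space and the solution of Eqs.~\eqref{eom} and \eqref{bc} is unique, so Eq.~\eqref{ff} follows.

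In fermionic language each operator \eqref{J} is linear in the fields, up to a Jordan--Wigner string. The effect of the string and of the change of $\eta$ is to reverse one sign in Eq.~\eqref{one}, at the junction where the photon enters or leaves. A particle with label $t$ in channel $\alpha$ thus acquires the factor
\be
\epsilon_\alpha(t)=(-1)^{\alpha+\nu_\alpha(t)},
\label{eps}
\ee
where $\nu_\alpha(t)$ counts the incoming labels $s_b\le t$ and the outgoing labels $t_a<t$ in that channel.

Order both lists of photons by channel (1 before 2), and within each channel by increasing time. Let $N_\alpha$ and $N_\alpha'$ be the numbers of incoming and outgoing photons in channel $\alpha$. Wick's theorem gives \cite{supple}
\be
S_N=(-1)^{N_2N_2'}\det_{1\le a,b\le N}\big[\sS_{\alpha_a'\alpha_b}(t_a,s_b)\big].
\label{det}
\ee
The entries are the kernels of the one-particle operators
\be
\begin{split}
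\sS_{\alpha\alpha}&=\st_{\bar\alpha}\sK_\alpha\st_\alpha,\\
\sS_{\alpha\bar\alpha}&=\sd^{-1}\sr_{\bar\alpha}+\st_{\bar\alpha}\sK_\alpha\sr_\alpha\sd\,\epsilon_{\bar\alpha}\st_{\bar\alpha},\\
\sK_\alpha&=\sum_{m\ge0}(\epsilon_\alpha\sr_\alpha\sd\,\epsilon_{\bar\alpha}\sr_{\bar\alpha}\sd)^m\epsilon_\alpha .
\end{split}
\label{FP}
\ee
Here $\epsilon_\alpha$ acts by multiplication, $(\sd\chi)(t)=e^{i\varphi}\chi(t-R)$ is the delay, $\sr_j$ is the convolution with $-2\Gamma_j\Theta(t)e^{-i\tO_jt}$, and $\st_j=1+\sr_j$.

Equation \eqref{FP} describes a linear Fabry--P\'erot resonator with a phase shifter in each line, switched by $\pi$ at every photon label. Terms with $2mR>t_a-s_b$ vanish. Each entry is therefore a {\it finite} sum of nested integrals of exponentials, that is, a piecewise exponential polynomial, plus a term $\delta(t_a-s_b)$ for free passage. Equation \eqref{det} contains all elastic and inelastic processes.

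We now turn to momentum space. Define
\be
\begin{split}
\mu(k)&=-2i\sqrt{\Gamma_1\Gamma_2}\,e^{i(kR+\varphi)},\\
D_\eta(k)&=(k-\tO_1)(k-\tO_2)-\eta\mu^2(k),\\
z(k)&=\big[(k-\tO_1)^{-1}+(k-\tO_2)^{-1}-2iR\big]^{-1}.
\end{split}
\label{D}
\ee
The roots of $D_\eta$ are the eigenfrequencies of $u_\eta$. In Eqs.~\eqref{T} and \eqref{F} we take them to be simple, which excludes at most finitely many values of $\varphi$ modulo $2\pi$.

Consider a sequence of $2n$ external vertices. Vertex $m$ absorbs ($v_m=1$) or emits ($v_m=-1$) a photon of energy $\omega_m$ at qubit $j_m$. With $E_m=\sum_{l\le m}v_l\omega_l$, the normal-ordered scattering operator is
\be
S=1-2\pi i\sum_{n,\{v,j\}}\int d^{2n}\omega\,\delta(E_{2n})\,T:\!\prod_mB_{j_m}^{(v_m)}(\omega_m)\!:,
\label{Smom}
\ee
where $B_j^{(1)}(\omega)=\sqrt{\Gamma_j/\pi}\,(a_{j\omega}+e^{i(\omega R+\varphi)}a_{\bar j\omega})$ and $B_j^{(-1)}$ is its adjoint. The partial sums of the $v_m$ must be nonnegative and end at zero. We find \cite{supple}
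\be
T=\sum_{A_1,\dots,A_{2n-1}}\frac{F_1F_2\cdots F_{2n}}{\prod_{m=1}^{2n-1}[E_m-E(A_m)+i0]} .
\label{T}
\ee
Here $A_m$ runs over the sets of $v_1+\dots+v_m$ distinct roots of $D_\eta$ with $\eta=(-1)^{|A_m|-1}$. Further, $E(A)=\sum_{k\in A}k$, $A_0=A_{2n}=\emptyset$, and
\begin{align}
F_m={}&2^{\min(|A_m|,|A_{m-1}|)}\rho_m\nonumber\\
&\times\prod_{k\in A_m}z(k)\,y_m(k)\frac{\prod_{k'\in A_m\setminus\{k\}}(k-k')}{\prod_{\ell\in A_{m-1}}(k-\ell)} .
\label{F}
\end{align}
For emission $\rho_m=1$, and for absorption
\be
\rho_m=\frac{\prod_{\ell\in A_{m-1}}(\ell-\tO_{j_m})}{\prod_{k\in A_m}(k-\tO_{j_m})}.
\ee
Finally, $y_m=1$ if $j_{m+1}=j_m$, and $y_m(k)=(k-\tO_{j_m})/\mu(k)$ otherwise. The series is summed at ${\rm Im}\,E_m>0$ with a cutoff $|k|<\Lambda$ and factors $e^{-i\delta E(A_m)}$, taking $\Lambda\to\infty$ and then $\delta\to0^+$. We prove that these limits exist and equal $T$. As for the form factors of the XX chain \cite{XX}, the products come from Cauchy determinants.

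A qubit in front of a mirror and a giant atom with two equal legs correspond to a ring with one qubit. The same derivation solves them for all $N$ \cite{supple}.

{\it Results.---} By Eq.~\eqref{ff}, the complete list of $N$-excitation resonances is
\be
E=k_1+\dots+k_N,\qquad D_{(-1)^{N-1}}(k_a)=0,
\label{spec}
\ee
with no root used more often than its multiplicity. For odd $N$ the $k_a$ are the single-photon poles. For even $N$ they are the single-photon poles of a device whose phase $\varphi$ is shifted by $\pi/2$. As an independent check, we verify that the doubly excited Green's function of Ref.~\cite{LP} for identical qubits has its poles at such sums \cite{supple}.

The largest probability of keeping $N$ excitations in the interior for a time $t$ is $\|U(t)\|^2$. Its asymptotic decay rate is
\be
\gamma_N=2\sum_{a=1}^N|{\rm Im}\,k_a|,
\label{gam}
\ee
summed over the $N$ least damped roots. At most one root is real, so $\gamma_N>0$ for all $N\ge2$ and all parameters. For identical qubits at the Bragg condition, the absence of such bound states was shown in Ref.~\cite{giovine}. Equation \eqref{gam} also gives the lifetimes.

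For identical qubits, fixed $N$, and $\Gamma R\gg1$, we obtain \cite{supple}
\be
\gamma_N=\frac{\Gamma N\,[\pi^2(N^2-1)+12\vartheta^2]}{6(1+2\Gamma R)^3}\left[1+O\big((\Gamma R)^{-2}\big)\right],
\label{cubic}
\ee
where $\vartheta\in[-\pi/2,\pi/2]$ equals $\varphi+\Omega R$ modulo $\pi$. At resonance, $\vartheta=0$, one excitation is stored forever, while $\gamma_2:\gamma_3:\gamma_4\to1:4:10$. The occupied modes become plane waves with consecutive momenta spaced by $\pi/R$. The longest-lived state is thus a Tonks--Girardeau gas of photons, $|\psi|\propto\prod_{a<b}|\sin[\pi(\xi_a-\xi_b)/2R]|$, where $\xi$ is the position along the ring.

Equation \eqref{ff} also gives the dynamics. The amplitude for two identical, initially excited qubits to be both excited at time $t$ is $G_+(t)G_-(t)$, with
\be
G_\pm(t)=\sum_{0\le n\le t/R}\frac{[\pm2i\Gamma e^{i\varphi}(t-nR)]^n}{n!}\,e^{-i\tO(t-nR)} .
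\label{ee}
\ee
The corresponding probability was reported to be independent of the delay in Ref.~\cite{alvarez}, whereas the simulations of Ref.~\cite{regidor} show a dependence. Equation \eqref{ee} gives this dependence exactly.

{\it Summary.---} Excitations trapped between two distant qubits are free fermions. This determines the scattering matrix and the resonance spectrum for every photon number, and establishes the solvability anticipated in Ref.~\cite{LP} without the use of vertex equations. The argument relies on the absence of overtaking. It does not extend to three or more qubits in a line, where a photon can pass an excited qubit and still remain inside the array.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplemental Material}\end{center}

\section{Derivation of the interior equations}

We use the real-space Schr\"odinger equation; for two excitations see, e.g., Ref.~\cite{FCB}. Let $\Psi(X)$ be the wave function of the full system, with photon coordinates on the whole axis. The delta functions in $H$ make it jump when a photon crosses a qubit:
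\be
\Psi(X,0_j^+)=\Psi(X,0_j^-)-ig_j\Psi(X,q_j),\qquad
\Psi(X,R_{\bar j}^+)=\Psi(X,R_{\bar j}^-)-ig_je^{-i\varphi}\Psi(X,q_j).
\label{jump}
\ee
As usual, the field at a qubit is the mean of its two limits. This corresponds to a symmetric infinite band and gives the self-energy of Ref.~\cite{LP}. Expressing each of the two means through the upstream limit shifts $\Omega_j$ by $-ig_j^2/2$. Away from the jumps we therefore have
\be
\Big(\partial_t+\sum_{x_\alpha\in X}\partial_x+i\sum_{q_j\in X}\tO_j\Big)\Psi(X)
=-i\sum_{q_j\in X}g_j\left[\Psi(X|q_j\to0_j^-)+e^{i\varphi}\Psi(X|q_j\to R_{\bar j}^-)\right].
\label{full}
\ee
Without incoming photons $\Psi(X,0_j^-)=0$, and we obtain Eqs.~\eqref{eom} and \eqref{bc}. They imply $\frac{d}{dt}\|\psi\|^2=-\sum_\alpha\|J_\alpha^-\psi\|^2$. Their solution is thus unique, and $U(t)$ is a contraction.

In the general case, photons at $x<0$ and $x>R$ move freely and keep their labels. At fixed values of these labels, $\Psi$ is an interior state that obeys Eqs.~\eqref{eom} and \eqref{bc} with two inhomogeneous terms. The term in Eq.~\eqref{full} is the source $-ig_j\sigma_j^+\Psi(\cdot,0_j^-)$. The term in the first of Eqs.~\eqref{jump} is equivalent to the source $a_j^\dagger(0^+)\Psi(\cdot,0_j^-)$. Their sum is $J_j^+$ acting on the component with one more incoming photon. The second of Eqs.~\eqref{jump} says that a component with one more departed photon starts from the value $J_{\bar j}^-\Psi$. Iterating Duhamel's formula from $N$ incoming to $N$ departed photons gives Eq.~\eqref{chron}, as a distribution in the labels.

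\section{Details of the solution}

\subsection{Determinant formula}

We extend $\psi$ antisymmetrically from the order \eqref{order} and denote the fermion annihilator at the point $p$ by $f(p)$. The physical annihilator at $p$ is $f(p)$ times the parity of the number of particles listed before $p$.

For a one-particle operator $Q$, let $\hat Q$ act as $\wedge^NQ$ on $N$ particles. Then $\hat Q|0\rangle=|0\rangle$, and an annihilator moved to the right through $\hat Q$ remains linear in $f$. Wick's theorem therefore holds for products of linear fields and operators $\hat Q$.

There are four types of events: entry into channel $\alpha$, $I_\alpha$, and exit from it, $O_\alpha$. To each we assign an operator $Q$ that multiplies an arc of the ring by $-1$:
\be
I_1:\ \emptyset,\qquad O_2:\ \{q_1\},\qquad I_2:\ \{q_1,\text{line }2\},\qquad O_1:\ \{q_1,\text{line }2,q_2\}.
\ee
Equation \eqref{J} becomes $J_\alpha^+=\Phi_\alpha^+\hat Q_{I_\alpha}$ and $J_\alpha^-=\hat Q_{O_\alpha}\Phi_\alpha^-$, with
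\be
\Phi_\alpha^+=\iota_\alpha f^\dagger(0_\alpha)-ig_\alpha f^\dagger(q_\alpha),\qquad
\Phi_\alpha^-=o_\alpha f(R_\alpha)-ig_{\bar\alpha}e^{-i\varphi}f(q_{\bar\alpha}).
\label{Phi}
\ee
Here $\iota_2=o_1=o_2=1$, and $\iota_1$ is the value of $\eta$ after the entry, because $0_1$ is last in the list. For $J_\alpha^-$ we used that $f(q_{\bar\alpha})$ leaves that qubit empty, so the qubit may be included in the string.

Let $\Pi_m$ be the product of the $Q$'s of the first $m$ events. In Eq.~\eqref{chron} we insert $\hat\Pi_m^2=1$ on both sides of the evolution that follows event $m$. This has two effects.

First, $u_\eta$ is replaced by $\Pi_mu_\eta\Pi_m$. Conjugation with $Q$ reverses the signs in Eq.~\eqref{one} at the two ends of its arc. For $O_2$, $I_2$, and $O_1$ these are $(\iota_1,o_2)$, $(\iota_1,\iota_2)$, and $(\iota_1,o_1)$, respectively. Every event also reverses $\eta$, and hence $\iota_1$. Altogether, $I_\alpha$ reverses only $\iota_\alpha$, and $O_\alpha$ reverses only $o_\alpha$. The initial vacuum has $\iota_1=-1$ and all other signs positive. Consequently $\iota_\alpha(t)\,o_\alpha(t+R)=\epsilon_\alpha(t)$.

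Second, the events become $\hat\Pi_m\Phi^+\hat\Pi_m$ and $\hat\Pi_{m-1}\Phi^-\hat\Pi_{m-1}$. Each has the form \eqref{Phi} with the current signs, times the value of $\Pi$ on the qubit involved. The sign $\iota_\alpha$ is taken just after the entry and $o_\alpha$ just before the exit, which explains the inequalities below Eq.~\eqref{eps}.

It remains to collect the overall sign. Let $[XY]$ be the number of pairs in which an event of type $X$ precedes one of type $Y$. Events $I_1$ and $O_2$ involve $q_1$, whose sign is reversed by all earlier events except $I_1$. Events $I_2$ and $O_1$ involve $q_2$, whose sign is reversed by earlier $O_1$. The product of these signs is $(-1)^{\kappa_1}$, with
\be
\kappa_1=[I_2I_1]+[O_1I_1]+[O_2I_1]+[I_2O_2]+[O_1O_2]+\binom{N_2'}{2}+[O_1I_2]+\binom{N_1'}{2}.
\ee
Wick's theorem gives $(-1)^{\kappa_2}$ times the determinant of the retarded contractions of $\Phi^-$ with $\Phi^+$. If the types occur in the order $I_1,I_2,O_1,O_2$, then $\kappa_2=\binom N2$. Every inversion of this order adds one:
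\be
\kappa_2=\binom N2+[I_2I_1]+[O_1I_1]+[O_2I_1]+[O_1I_2]+[O_2I_2]+[O_2O_1].
\ee
We have $[I_2O_2]+[O_2I_2]=N_2N_2'$, $[O_1O_2]+[O_2O_1]=N_1'N_2'$, and $\binom{N_1'}2+\binom{N_2'}2+N_1'N_2'=\binom N2$. Hence $\kappa_1+\kappa_2\equiv N_2N_2'$ modulo 2, for every ordering of the events.

A contraction is the response of the one-particle system \eqref{one}, with the time-dependent signs, to a source $\Phi^+$, as read out by $\Phi^-$. For an input $\chi_j^{\rm in}(t)$, put $c_j(t)=\phi(q_j,t)$ and $\chi_j(t)=o_j(t+R)\phi(R_j,t+R)$. Then
\be
-ig_jc_j=\sr_j(\chi_j^{\rm in}+\sd\chi_{\bar j}),\qquad
\chi_j=\epsilon_j(\chi_j^{\rm in}-ig_jc_j),\qquad
\chi_j^{\rm out}=\chi_j-ig_{\bar j}\sd^{-1}c_{\bar j}.
\ee
Eliminating $c_j$ gives
\be
\chi_j=\epsilon_j(\st_j\chi_j^{\rm in}+\sr_j\sd\chi_{\bar j}),\qquad
\chi_j^{\rm out}=\st_{\bar j}\chi_j+\sd^{-1}\sr_{\bar j}\chi_{\bar j}^{\rm in}.
\label{loop}
\ee
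The causal solution of these equations is Eq.~\eqref{FP}. This proves Eq.~\eqref{det}.

\subsection{Reduction of $T$ to one-particle propagators}

Apply Wick's theorem to the photon fields in the Dyson series of $S$, projected on the ground state of the qubits. The uncontracted fields form the normal product in Eq.~\eqref{Smom}. The contracted ones sum to the exact vacuum correlator of the qubit operators at the external vertices. Since a departed photon never returns, this correlator is
\be
C=\langle0|\sigma_{(2n)}U(\delta_{2n-1})\cdots\sigma_{(2)}U(\delta_1)\sigma_{(1)}|0\rangle,
\ee
where $\sigma_{(m)}=\sigma_{j_m}^\pm$ for $v_m=\pm1$, and $\delta_m>0$ are the intervals between the vertices. The overall time integral gives $2\pi\delta(E_{2n})$ and leaves
\be
T=(-i)^{2n-1}\int_0^\infty\prod_{m=1}^{2n-1}\big(d\delta_m\,e^{iE_m\delta_m}\big)\,C,\qquad{\rm Im}\,E_m>0 .
\label{TC}
\ee

We define {\it frame $j$} by starting the cyclic list \eqref{order} at $q_j$. In this frame $\iota_j=\eta$, the other signs are positive, and $\sigma_j^-=f(q_j)$ has no string. Passing to frame $\bar j$ moves the $L$ particles on the arc $\{q_j,\text{line }\bar j\}$ past the remaining $N-L$. The sign is $(-1)^{L(N-L)}=\eta^L$. The change of frame is thus $\hat Y$, where $Y$ multiplies this arc by $\eta$.

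Using frame $j_m$ at vertex $m$, we get
\be
C=\langle0|f_{(2n)}\hat K_{2n-1}\cdots f_{(2)}\hat K_1f_{(1)}|0\rangle .
\label{CK}
\ee
Here $f_{(m)}$ is $f^\dagger(q_{j_m})$ or $f(q_{j_m})$. The operator $K_m$ is the one-particle evolution over $\delta_m$ with the current $\eta$, followed by $Y$ if $j_{m+1}\ne j_m$. By Wick's theorem, $C$ is a polynomial in the contractions $\langle q_{j_{m'}}|K_{m'-1}\cdots K_m|q_{j_m}\rangle$.

\subsection{Resonance expansion of the contractions}

We need some properties of $D_\eta$. Put $P(k)=(k-\tO_1)(k-\tO_2)$. For ${\rm Im}\,k\ge0$,
\be
|P(k)|\ge4\Gamma_1\Gamma_2\ge|\mu(k)|^2,
\label{real}
\ee
and both are equalities only if $k=\Omega_1=\Omega_2$. All other roots lie in the lower half-plane. The functions $D_+$ and $D_-$ have no common root, since $\mu\ne0$. At a root of $D_\eta$,
\be
D_{-\eta}(k)=2P(k),\qquad D_\eta'(k)=P(k)/z(k).
\label{atroot}
\ee
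A multiple root must therefore solve $1/z=0$, a quadratic equation independent of $\varphi$. This leaves finitely many exceptional phases.

For large $|k|$, write $D_\eta=P(1-e^w)$, where $w'(k)=2iR+O(1/k)$. The roots are the points with $w\in2\pi i\mathbb Z$. The modulus of $e^w=1$ gives ${\rm Im}\,k=-R^{-1}\ln|k|+O(1)$, and its phase gives $e^{2i(R\,{\rm Re}\,k+\varphi)}\to-\eta$. The large roots are thus spaced asymptotically by $\pi/R$, and those of $D_+$ and $D_-$ are offset by half a spacing. If $k$ stays a fixed distance away from the roots, $w$ stays away from $2\pi i\mathbb Z$, so $|1-e^w|\ge c(1+|e^w|)$ with $c>0$. Hence there is a sequence of circles with radii tending to infinity on which
\be
|D_\eta|\ge c'(|k|^2+|\mu|^2),\qquad c'>0.
\label{lower}
\ee

Now take a one-particle state $\phi$ with piecewise smooth line amplitudes, as are all states in the contractions. Evolve it in frame $j$ and define $\hat c_l(k)=-i\int_0^\infty dt\,e^{ikt}\phi(q_l,t)$. Equation \eqref{one} gives
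\be
(k-\tO_j)\hat c_j=h_j+\mu\hat c_{\bar j},\qquad
(k-\tO_{\bar j})\hat c_{\bar j}=h_{\bar j}+\eta\mu\hat c_j,
\label{lap}
\ee
with the entire functions $h_l=\phi(q_l)-ig_le^{i\varphi}\int_0^Rdx\,e^{ik(R-x)}\phi(x_{\bar l})$. Therefore
\be
D_\eta\hat c_j=(k-\tO_{\bar j})h_j+\mu h_{\bar j},
\label{num}
\ee
and the right-hand side {\it does not depend on} $\eta$.

Integration by parts gives $h_l=O(1+|\mu|/|k|)$. By Eq.~\eqref{lower}, $\hat c_j=O(1/|k|)$ on the circles. Let $a_k$ be the residue of $\hat c_j$ at the root $k$. Cauchy's theorem and Jordan's lemma give
\be
\hat c_j(E)=\sum_k\frac{a_k}{E-k},\qquad\phi(q_j,t)=\sum_ka_ke^{-ikt}\quad(t>0).
\label{ML}
\ee
We can now follow the coefficients $a_k$ through a contraction:
\begin{enumerate}
\item The state $|q_j\rangle$ has $a_k=z(k)/(k-\tO_j)$, by Eqs.~\eqref{atroot} and \eqref{num}.
\item Evolution over $\delta_m$ multiplies $a_k$ by $e^{-ik\delta_m}$, since it changes $\hat c_j$ into $e^{-ik\delta_m}\hat c_j$ plus an entire function.
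\item The change to frame $\bar j$ leaves $\phi(q_{\bar j},t)$ unchanged. By the first of Eqs.~\eqref{lap}, it multiplies $a_k$ by $(k-\tO_j)/\mu(k)$.
\item At an intermediate vertex the state is unchanged and $\eta$ is reversed. By Eq.~\eqref{num}, $\hat c_j^{\rm new}=(D_{\rm old}/D_{\rm new})\hat c_j^{\rm old}$. Equations \eqref{atroot} and \eqref{ML} then give $a_k^{\rm new}=2z(k)\sum_\ell a_\ell^{\rm old}/(k-\ell)$.
\item The final amplitude on the qubit is $\sum_ka_k$.
\end{enumerate}

The resulting multiple series converges absolutely, and uniformly when all $\delta_m\ge\delta>0$. Indeed, $z$ and $y_m$ are bounded on the roots, and step 1 gives $a_k=O((1+|k|)^{-1})$. Step 2 improves this to $O((1+|k|)^{-1-\delta/R})$, which is summable. Step 4 restores the first bound, because
\be
\sum_\ell\frac{(1+|\ell|)^{-1-\delta/R}}{|k-\ell|}=O\big((1+|k|)^{-1}\big).
\ee
To see this, note that the terms with $|\ell|<|k|/2$ contribute $O(1/|k|)$. By the spacing of the roots, the others contribute $O(|k|^{-1-\delta/R}\ln|k|)$.

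\subsection{Product form of the coefficients}

Restrict all roots to $|k|<\Lambda$, so that steps 1--5 involve finite vectors and matrices. Wick's theorem, read backwards, turns the polynomial in the truncated contractions into a product of the form \eqref{CK} on finite-dimensional Fock spaces. Their basis states are the sets $A$ of roots.

In this product, an absorption applies the matrix of step 4 to every particle and then adds the vector of step 1. An emission removes one particle with the row $(1,\dots,1)$ of step 5 and applies step 4 to the others. For $k_a\in A_m$ and $\ell_b\in A_{m-1}$, the two matrix elements are $2^{\min(|A_m|,|A_{m-1}|)}\prod_az(k_a)$ times, respectively,
\be
\det\begin{pmatrix}\dfrac1{k_a-\tO_{j_m}}&\dfrac1{k_a-\ell_b}\end{pmatrix}
\qquad\text{and}\qquad
\det\begin{pmatrix}1\ \cdots\ 1\\[1mm]\dfrac1{k_a-\ell_b}\end{pmatrix}.
\ee
The first is a Cauchy determinant with an extra point $\ell_0=\tO_{j_m}$. The second is the limit of $k_0$ times a Cauchy determinant with an extra point $k_0\to\infty$. By Cauchy's formula, both equal
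\be
\rho_m\,\frac{\prod_{a<a'}(k_a-k_{a'})\prod_{b<b'}(\ell_{b'}-\ell_b)}{\prod_{a,b}(k_a-\ell_b)} .
\ee
Each set $A_m$ occurs at two consecutive vertices, and its two Vandermonde factors combine into $\prod_{k\ne k'}(k-k')$. Including steps 2 and 3, we arrive at
\be
C=\lim_{\Lambda\to\infty}\sum_{\{A_m\}}F_1\cdots F_{2n}\prod_{m=1}^{2n-1}e^{-iE(A_m)\delta_m},
\ee
uniformly for $\delta_m\ge\delta$. We may therefore integrate term by term over this region in Eq.~\eqref{TC}. Each interval contributes $e^{i[E_m-E(A_m)]\delta}/[E_m-E(A_m)]$. Since $|C|\le1$, the integral tends to $T$ as $\delta\to0$. This proves Eq.~\eqref{T} with the stated prescription.

\subsection{One qubit with a feedback loop}

A qubit in front of a mirror couples to one channel through $B=g[a(0)+e^{i\varphi}a(R)]$, where $g^2=2\Gamma$ and $R$ is the round-trip time. A giant atom with two equal legs couples in the same way to $(a_1+a_2)/\sqrt2$, while $(a_1-a_2)/\sqrt2$ is free.

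The ring now consists of the points $q,\,R\ldots0$, and the proof of Eq.~\eqref{ff} applies with $\bar j=j$. There are two types of events. The entry $I$ has $Q=1$, and the exit $O$ reverses the sign on $q$. Thus $\kappa_1=\kappa_2=[OI]+\binom N2$. For labels in increasing order, Eq.~\eqref{loop} gives
\be
S_N=\det[\sS(t_a,s_b)],\qquad
\sS=\sd^{-1}\sr+\st\sum_{m\ge0}(\epsilon\,\sr\sd)^m\epsilon\,\st,\qquad\epsilon(t)=(-1)^{1+\nu(t)} .
\ee
Equation \eqref{num} becomes $D_\eta\hat c=h$, and Eq.~\eqref{atroot} holds with $P=k-\tO$ and
\be
D_\eta=k-\tO-\eta\mu,\qquad\mu=-2i\Gamma e^{i(kR+\varphi)},\qquad z=\big[(k-\tO)^{-1}-iR\big]^{-1}.
\ee
The asymptotic root spacing is $2\pi/R$, and Eq.~\eqref{lower} becomes $|D_\eta|\ge c'(|k|+|\mu|)$. Hence $\hat c=O(1/|k|)$ as before, and Eqs.~\eqref{T} and \eqref{F} hold with $y_m=1$.

\section{Resonances and lifetimes}

Eliminating the lines from Eq.~\eqref{one} gives a linear retarded delay equation for $c_1$ and $c_2$ with characteristic determinant $D_\eta$. We use a standard result for such equations \cite{hale}: the evolution operator is compact for $t\ge R$, and its nonzero eigenvalues are $e^{-ikt}$, where $k$ runs over the characteristic roots with their multiplicities.

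The nonzero eigenvalues of the $N$th exterior power of a compact operator are the products of $N$ entries of its eigenvalue list. This gives Eq.~\eqref{spec}, and the spectral radius formula gives Eq.~\eqref{gam}. By Eq.~\eqref{real}, the only possible real root is $k=\Omega_1=\Omega_2$. It is simple, since there $1/z=-i[(2\Gamma_1)^{-1}+(2\Gamma_2)^{-1}+2R]\ne0$. Thus $\gamma_N>0$ for $N\ge2$.

For identical qubits put $k=\Omega+2\Gamma\zeta$ and $M=1+2\Gamma R$. The equation $D_\eta=0$ reads $(1-i\zeta)^2=\eta e^{2i\vartheta+4i\Gamma R\zeta}$. For small $\zeta$, its logarithm is
\be
M\zeta+\frac i2\zeta^2-\frac13\zeta^3+O(\zeta^4)=\theta_a,\qquad
\theta_a=\pi\Big(a-\frac{N+1}2\Big)-\vartheta,\quad a\in\mathbb Z .
\ee
For fixed $a$ and large $M$ there is exactly one small solution, with
\be
{\rm Re}\,\zeta\simeq\frac{\theta_a}M,\qquad{\rm Im}\,\zeta=-\frac{\theta_a^2}{2M^3}\big[1+O(M^{-2})\big].
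\ee
No other root is as weakly damped. Indeed, with $\beta=-{\rm Im}\,\zeta\ge0$, every root satisfies $({\rm Re}\,\zeta)^2=e^{4\Gamma R\beta}-(1-\beta)^2$, so $\beta=O(M^{-3})$ forces $\zeta=O(M^{-1})$.

The $N$ smallest values of $\theta_a^2$ belong to $a=1,\dots,N$. Their sum is $\pi^2N(N^2-1)/12+N\vartheta^2$, which gives Eq.~\eqref{cubic}. For these modes the reflection amplitude $-2i\Gamma/(k-\tO)$ tends to $-1$. Up to a common phase on each line they become $e^{ik\xi}$, and their Vandermonde determinant is the wave function quoted in the main text.

The amplitude for the doubly excited state is the determinant of the $2\times2$ qubit block of $u_-(t)$. For identical qubits and initially empty lines, this block solves
\be
(\partial_t+i\tO)\,c(t)=2\Gamma e^{i\varphi}\begin{pmatrix}0&-1\\1&0\end{pmatrix}c(t-R)\,\Theta(t-R).
\ee
The matrix has eigenvalues $\pm i$. Integrating the two scalar equations over successive intervals of length $R$ gives Eq.~\eqref{ee}.

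\section{Comparison with the two-photon solution}

For identical qubits, put $\lambda=E/2-\tO$ and $p^2=\lambda^2+4\Gamma^2e^{iER+2i\varphi}$. The self-energy correction and the Green's function of the doubly excited state, given in the Supplemental Material of Ref.~\cite{LP}, reduce to
\be
\sigma_{++}=\frac{2i(p^2-\lambda^2)\sin pR}{p\cos pR-i\lambda\sin pR},\qquad
g_{++}^{-1}=2\lambda-\sigma_{++}=2p\,\frac{\lambda\cos pR-ip\sin pR}{p\cos pR-i\lambda\sin pR}.
\ee
A pole of $g_{++}$ requires $(\lambda+p)e^{-ipR}+(\lambda-p)e^{ipR}=0$. Multiplying this by $(\lambda\pm p)e^{\pm ipR}$, we obtain
\be
(k_\pm-\tO)^2=4\Gamma^2e^{2i(k_\pm R+\varphi)},\qquad k_\pm=E/2\pm p .
\ee
Thus $D_-(k_\pm)=0$ and $E=k_++k_-$. The diagrammatic solution agrees with Eq.~\eqref{spec} at $N=2$, including the reversed sign $\eta=-1$. In the Markov limit $e^{ikR}\to1$, $D_-$ is quadratic, and the sum of its roots is the familiar pole $\tO_1+\tO_2$.

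\end{document}
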